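\documentclass[a4paper,10pt]{amsart}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\newcommand{\calL}{\mathcal{L}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\Res}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\argument}{\mathord{\,\cdot\,}}
\newcommand{\dx}{\;\mathrm{d}}
\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}

\numberwithin{equation}{section}

\begin{document}

\title[Uniform convergence via rank-one lower bounds]{Uniform convergence of stochastic semigroups via rank-one lower bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{47D06; 47D07}


\begin{abstract}
	Gl\"uck and Martin showed that an irreducible stochastic $C_0$-semigroup on $L^1$ converges in operator norm precisely when $0$ is a pole of the resolvent and some operator of the semigroup dominates a non-zero positive integral or compact operator. Their argument starts from a general strong convergence theorem and upgrades it by a uniform version of the Lasota--Yorke theorem.

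	We give a short and elementary proof that needs neither result. A direct estimate of the integral kernel produces a rank-one operator below the semigroup, the pole of the resolvent turns this into Doeblin's condition, and convergence follows from a strict contraction. The same argument yields the characterisation of uniform convergence in terms of the dual semigroup.
\end{abstract}

\maketitle

\section{Introduction and main result} \label{section:introduction}

\subsection*{Partially integral semigroups}

Let $(\Omega,\mu)$ be a $\sigma$-finite measure space with $\mu \neq 0$, and write $L^1$ and $L^\infty$ for the associated real Lebesgue spaces. A \emph{density} is a function $0 \le f \in L^1$ of norm $1$, and a linear operator on $L^1$ is \emph{stochastic} if it maps densities to densities. We study the behaviour for large times of a $C_0$-semigroup $\calT = (T_t)_{t \ge 0}$ of stochastic operators.

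A positive semigroup on a Banach lattice is \emph{irreducible} if it leaves no non-trivial closed ideal invariant. For $\calT$ we use this in the following familiar form: whenever $0 \le f \in L^1$ and $0 \le \varphi \in L^\infty$ are both non-zero, the function $t \mapsto \langle \varphi, T_t f \rangle$ does not vanish identically. An \emph{integral operator} is a bounded operator $J$ on $L^1$ of the form
\begin{align*}
	(Jf)(x) = \int_\Omega k(x,y) f(y) \dx\mu(y),
\end{align*}
where the kernel $k$ is measurable on $\Omega \times \Omega$ and, for each $f \in L^1$, the integral converges absolutely for almost all $x$. The semigroup is \emph{partially integral} if some $T_t$ dominates a non-zero positive integral operator.

Pich\'or and Rudnicki \cite{PichorRudnicki} proved that an irreducible and partially integral stochastic semigroup converges strongly once it has an invariant density. Gerlach and Gl\"uck \cite{GerlachGlueck} extended this to a large class of positive semigroups by combining the Jacobs--de Leeuw--Glicksberg decomposition with a result on positive group representations.

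\subsection*{Uniform convergence}

Convergence in operator norm was characterised by Gl\"uck and Martin \cite[Theorem~1.1]{GlueckMartin}. Their proof, the only one we know of in the literature, has three substantial ingredients. A domination theorem for compact operators leads from an integral operator below the semigroup to a compact one. Next, \cite[Theorem~3.11]{GerlachGlueck} gives strong convergence. Finally, strong convergence and compactness are used to construct an asymptotic lower bound, to which a uniform version \cite[Corollary~3.6]{GerlachGlueckLB} of the Lasota--Yorke theorem is applied.

\subsection*{Contributions of this article}

We prove the theorem of Gl\"uck and Martin without any of these three ingredients. Their result is the equivalence of (i), (ii) and (iii) below; our proof passes through (iv), which is Doeblin's condition. For $\varphi \in L^\infty$ and $h \in L^1$, the symbol $\varphi \otimes h$ stands for the operator $f \mapsto \langle \varphi, f \rangle h$.

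\begin{theorem} \label{thm:main}
	For an irreducible stochastic $C_0$-semigroup $\calT = (T_t)_{t \ge 0}$ on $L^1$ with generator $A$, the following are equivalent:
	\begin{enumerate}[\upshape (i)]
		\item The limit $\lim_{t \to \infty} T_t$ exists in operator norm.
		\item The resolvent $\Res(\argument,A)$ has a pole at $0$, and $0 \le J \le T_{t_0}$ for some $t_0 \ge 0$ and some integral operator $J \neq 0$.
		\item The resolvent $\Res(\argument,A)$ has a pole at $0$, and $0 \le K \le T_{t_0}$ for some $t_0 \ge 0$ and some compact operator $K \neq 0$.
		\item We have $T_\theta \ge \one \otimes w$ for some $\theta > 0$ and some non-zero $0 \le w \in L^1$.
	\end{enumerate}
\end{theorem}

The idea is to improve the operator below the semigroup twice: from $J$ to a rank-one operator $\varphi \otimes h$, and from there to a multiple of $\one \otimes h$. These are exact inequalities at finite times, so we need no prior information on the convergence of orbits.

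We also recover \cite[Corollary~1.2]{GlueckMartin}, whose original proof uses in addition a uniform ergodic theorem of Lotz. The notation $\psi \gg 0$ means that $\psi \in L^\infty$ has strictly positive essential infimum.

\begin{corollary} \label{cor:dual}
	In the setting of Theorem~\ref{thm:main}, suppose that some $T_{t_0}$ dominates a non-zero positive operator which is integral or compact. Then the following are equivalent:
	\begin{enumerate}[\upshape (i)]
		\item The limit $\lim_{t \to \infty} T_t$ exists in operator norm.
		\item The means $C_t := \frac1t \int_0^t T_s \dx s$ have a limit in operator norm as $t \to \infty$.
		\item The resolvent $\Res(\argument,A)$ has a pole at $0$.
		\item The semigroup $(T_t')_{t \ge 0}$ is irreducible on $L^\infty$.
		\item Every non-zero $0 \le \varphi \in L^\infty$ satisfies $\Res(\lambda,A)'\varphi \gg 0$ for some $\lambda > 0$.
		\item Every non-zero $0 \le \varphi \in L^\infty$ satisfies $\Res(\lambda,A)'\varphi \gg 0$ for all $\lambda > 0$.
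	\end{enumerate}
\end{corollary}

\begin{remarks}
	\begin{enumerate}[(a)]
		\item The strategy comes from the theory of Markov chains. Lemma~\ref{lem:rank-one} is an $L^1$-version of the existence of \emph{small sets}, which goes back to Doeblin, Orey, and Jain and Jamison; see \cite[Section~5.2]{MeynTweedie}, and \cite{KendallMontana} for the fact that two steps of a transition density suffice. The textbook proof applies a differentiation theorem on $\Omega \times \Omega$. Here it is enough to pick one point in the essential range of $y \mapsto k(\argument,y)$.

		\item Lemma~\ref{lem:doeblin} adapts the argument that \emph{petite} sets of aperiodic chains are small \cite[Section~5.5]{MeynTweedie}; for related results in continuous time see \cite{MeynTweedieII, DownMeynTweedie, CloezGabriel}. For Markov chains, the equivalence of Doeblin's condition and uniform convergence is classical \cite[Chapter~16]{MeynTweedie}, and our proof of ``(iv) $\Rightarrow$ (i)'' in Theorem~\ref{thm:main} is Doeblin's contraction argument (see e.g.\ \cite[Theorem~2.1]{CanizoMischler}). We do not invoke any result from these sources.

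		\item Several ideas are taken from \cite{GlueckMartin}. Products of the form $JT_sJ$ occur there as a source of compact operators, and so does the choice of a bounded time that depends on the initial density. We also keep the use of $T_t \wedge P$ in ``(i) $\Rightarrow$ (ii)'' of the theorem, and the arguments for ``(i) $\Rightarrow$ (iv) $\Rightarrow$ (vi)'' in the corollary.
	\end{enumerate}
\end{remarks}

\subsection*{Prerequisites}

Apart from basic measure theory and semigroup theory, we use the following textbook facts about the space $\calL(L^1)$ of bounded operators. The first two are used in \cite{GlueckMartin} as well.
\begin{enumerate}
	\item[(F1)] With the operator norm, $\calL(L^1)$ is a Banach lattice \cite[Theorem~IV.1.5]{Schaefer}.
	\item[(F2)] The integral operators form a band, and hence a closed ideal, in $\calL(L^1)$. It contains the finite-rank operators, and its positive elements have positive kernels \cite[Proposition~IV.9.8]{Schaefer}.
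	\item[(F3)] Each compact operator $K$ on $L^1$ is a norm limit of finite-rank operators. (Averaging over finitely many disjoint sets of finite measure gives a net of finite-rank contractions $E_\alpha$ that tends strongly to the identity, so $E_\alpha K \to K$ in norm.)
\end{enumerate}
Spectral notions refer to the complexification, integrals of operators are taken strongly, and $\norm{f}$ is the $L^1$-norm of a function $f$.

\subsection*{Organisation of the article}

Section~\ref{section:lower-bounds} contains the two lower bounds. Theorem~\ref{thm:main} is deduced from them in Section~\ref{section:main-proof}, and Corollary~\ref{cor:dual} in Section~\ref{section:corollary}. From now on, $\calT$ is an irreducible stochastic $C_0$-semigroup on $L^1$ with generator $A$.

\section{Two lower bounds} \label{section:lower-bounds}

An integral operator is nearly constant, in the $L^1$-norm, on the densities supported in a suitable set. If its kernel is bounded, a second application of the operator turns this into a pointwise estimate. This is the idea behind the first lemma.

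\begin{lemma} \label{lem:rank-one}
	If $\calT$ is partially integral, then $T_\tau \ge \varphi \otimes h$ for some $\tau \ge 0$ and some non-zero functions $0 \le \varphi \in L^\infty$ and $0 \le h \in L^1$.
\end{lemma}

\begin{proof}
	Let $0 \le J \le T_{t_0}$, where $J \neq 0$ has kernel $k \ge 0$. After replacing $k$ with $\min\{k,1\}$ we may assume that
	\begin{align} \label{eq:smoothing}
		\norm{Jf}_\infty \le \norm{f} \qquad \text{for all } f \in L^1.
	\end{align}
	Put $k_y := k(\argument,y)$. By Tonelli's theorem, $\norm{k_y} = (J'\one)(y)$ almost everywhere, so $Y := \{y : 0 < \norm{k_y} < \infty\}$ is not a null set. The set $\{k_y : y \in Y\}$ is separable in $L^1$, because $k$ is $\Sigma_0 \otimes \Sigma_0$-measurable for some countably generated $\sigma$-algebra $\Sigma_0$ on which $\mu$ is $\sigma$-finite. It therefore contains a function $u$ such that
	\begin{align*}
		B_\varepsilon := \{y \in Y : \norm{k_y - u} < \varepsilon\}
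	\end{align*}
	has non-zero measure for every $\varepsilon > 0$; otherwise, the Lindel\"of property would give a cover of $Y$ by countably many null sets.

	Since $u \neq 0$, irreducibility yields $s \ge 0$ with $\norm{JT_su} = \langle J'\one, T_s u \rangle > 0$. Fix $\varepsilon > 0$ so small that $h := (JT_su - \varepsilon\one)^+ \in L^1$ is non-zero, and let $\varphi := \one_{B_\varepsilon}$. Every density $f$ that vanishes outside $B_\varepsilon$ satisfies
	\begin{align*}
		\norm{Jf - u} \le \int_{B_\varepsilon} \norm{k_y - u} f(y) \dx\mu(y) \le \varepsilon,
	\end{align*}
	and thus $\norm{JT_sJf - JT_su}_\infty \le \varepsilon$ by~\eqref{eq:smoothing}. As $JT_sJf \ge 0$, it follows that $JT_sJf \ge h$. For arbitrary $0 \le f \in L^1$ we conclude by scaling that
	\[
		T_{2t_0+s} f \ge JT_sJ(\varphi f) \ge \langle \varphi, f \rangle h. \qedhere
	\]
\end{proof}

The second lemma replaces $\varphi$ with a constant function. It involves the \emph{Abel means}
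\begin{align*}
	M_\lambda := \lambda \Res(\lambda,A) = \int_0^\infty \lambda e^{-\lambda s} T_s \dx s \qquad (\lambda > 0),
\end{align*}
which are stochastic operators.

\begin{lemma} \label{lem:doeblin}
	Let $T_\tau \ge \varphi \otimes h$ as in Lemma~\ref{lem:rank-one}, and suppose that $M_\lambda'\varphi \gg 0$ for some $\lambda > 0$. Then $T_\theta \ge \one \otimes w$ for some $\theta > 0$ and some non-zero $0 \le w \in L^1$.
\end{lemma}

\begin{proof}
	Choose $\delta > 0$ with $M_\lambda'\varphi \ge 2\delta\one$, and then $r > 0$ with $e^{-\lambda r}\norm{\varphi}_\infty \le \delta$. For each density $f$ we have
	\begin{align*}
		\int_0^r \lambda e^{-\lambda s} \langle \varphi, T_s f \rangle \dx s \ge \langle \varphi, M_\lambda f \rangle - e^{-\lambda r}\norm{\varphi}_\infty \ge \delta,
	\end{align*}
	so $\langle \varphi, T_{s_f} f \rangle \ge \delta$ for some $s_f \in [0,r]$.

	To obtain a time that does not depend on $f$, consider $p(t) := \langle \varphi, T_t h \rangle$. This function is continuous and, by irreducibility, not identically zero. From $T_\tau \ge \varphi \otimes h$ we get
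	\begin{align} \label{eq:return}
		\langle \varphi, T_{t+\tau+s} f \rangle \ge p(t) \, \langle \varphi, T_s f \rangle \qquad \text{for all } s,t \ge 0 \text{ and } 0 \le f \in L^1.
	\end{align}
	For $f = h$ this reads $p(t+\tau+s) \ge p(t)p(s)$. Hence the non-empty open set $\{\tau + t : t > 0, \ p(t) > 0\}$ is closed under addition, and so it contains arbitrarily long intervals. Consequently, there are $a, c > 0$ such that $p \ge c$ on $[a,a+r]$.

	For a density $f$, we apply~\eqref{eq:return} with $s = s_f$ and $t = a + r - s_f$ and obtain
	\begin{align*}
		T_{a+r+2\tau} f \ge \langle \varphi, T_{a+r+\tau} f \rangle h \ge c \delta h.
	\end{align*}
	Thus $\theta := a+r+2\tau$ and $w := c\delta h$ have the required property.
\end{proof}

\section{Proof of the main result} \label{section:main-proof}

The hypothesis of Lemma~\ref{lem:doeblin} is supplied by the following standard observation.

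\begin{lemma} \label{lem:abel}
	Suppose that $M_\lambda \to P$ in operator norm as $\lambda \downarrow 0$. Then $P = \one \otimes g$ for a density $g$ with $g > 0$ almost everywhere, and each non-zero $0 \le \varphi \in L^\infty$ satisfies $M_\lambda'\varphi \gg 0$ for some $\lambda > 0$.
\end{lemma}

\begin{proof}
	The integral formula for $M_\lambda$ shows that
	\begin{align} \label{eq:subinvariant}
		M_\lambda T_t = T_t M_\lambda \le e^{\lambda t} M_\lambda.
	\end{align}
	Hence $T_tP \le P$, and equality holds because both operators are stochastic. So $P$ maps densities to densities that are fixed by $\calT$.

	If $f \in L^1$ is fixed by $\calT$, then $T_t f^+ \ge f^+$, and comparing norms gives $T_tf^+ = f^+$. Therefore $\langle \one_{\{f \le 0\}}, T_t f^+ \rangle = 0$ for all $t$, and irreducibility forces $f \le 0$ almost everywhere or $f > 0$ almost everywhere. It follows that a fixed density is strictly positive, and that the difference of two fixed densities, having integral $0$, vanishes. Thus $P = \one \otimes g$ as claimed. Finally, $M_\lambda'\varphi \to \langle \varphi, g \rangle \one \gg 0$ in the norm of $L^\infty$.
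\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
	``(ii) $\Rightarrow$ (iv)'' As $\norm{M_\lambda} = 1$ for all $\lambda > 0$, the pole at $0$ is simple, so $M_\lambda$ converges in norm as $\lambda \downarrow 0$. By Lemma~\ref{lem:abel}, the rank-one operator from Lemma~\ref{lem:rank-one} satisfies the hypothesis of Lemma~\ref{lem:doeblin}, which gives~(iv).

	``(iv) $\Rightarrow$ (i)'' The operator $Q := T_\theta - \one \otimes w$ is positive and multiplies integrals by $q := 1 - \norm{w} < 1$, so $\norm{Q} = q$. The space of functions with integral $0$ is invariant under $\calT$, and on this space $T_\theta$ coincides with $Q$. For $f \in L^1$, $n \in \mathbb{N}$ and $t \ge n\theta$ we thus have
	\begin{align*}
		\norm{T_t f - T_{n\theta} f} = \norm{Q^n (T_{t-n\theta}f - f)} \le 2q^n \norm{f}.
	\end{align*}
	So $T_t$ satisfies the Cauchy criterion in operator norm as $t \to \infty$.

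	``(i) $\Rightarrow$ (ii)'' The limit $P$ is a stochastic projection with $T_tP = PT_t = P$. The semigroup is the identity on the range of $P$. On $\ker P$ its norm tends to $0$ and therefore decays exponentially. Hence
	\begin{align*}
		\Res(\lambda,A) = \lambda^{-1}P + \Res(\lambda, A|_{\ker P})(I-P)
	\end{align*}
	in a punctured neighbourhood of $0$, and the last term is holomorphic at $0$. So $0$ is a pole and $M_\lambda \to P$. By Lemma~\ref{lem:abel}, $P$ has rank one. By~(F1) we have $T_t \wedge P \to P$, so $J := T_{t_0} \wedge P$ is non-zero for large $t_0$. It satisfies $0 \le J \le T_{t_0}$ and is an integral operator by~(F2).

	``(iv) $\Rightarrow$ (iii)'' The two preceding implications show that $0$ is a pole, and we can take $K := \one \otimes w$.

	``(iii) $\Rightarrow$ (ii)'' By (F2) and (F3), $K$ is itself an integral operator.
\end{proof}

\section{Proof of Corollary~\ref{cor:dual}} \label{section:corollary}

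Assertion~(v) of the corollary provides just what Lemma~\ref{lem:doeblin} requires, so it leads to convergence without any spectral theory.

\begin{proof}[Proof of Corollary~\ref{cor:dual}]
	Theorem~\ref{thm:main} gives ``(i) $\Leftrightarrow$ (iii)'', and the implications ``(i) $\Rightarrow$ (ii)'' and ``(vi) $\Rightarrow$ (v)'' are clear.

	``(ii) $\Rightarrow$ (v)'' Integration by parts yields $M_\lambda = \int_0^\infty t e^{-t} C_{t/\lambda} \dx t$. By dominated convergence, $M_\lambda \to \lim_{t \to \infty} C_t$ in norm as $\lambda \downarrow 0$, so Lemma~\ref{lem:abel} applies.

	``(v) $\Rightarrow$ (i)'' By the assumption together with (F2) and (F3), $\calT$ is partially integral. Lemmas~\ref{lem:rank-one} and~\ref{lem:doeblin} then give assertion~(iv) of Theorem~\ref{thm:main}.

	``(i) $\Rightarrow$ (iv)'' We saw in the proof of Theorem~\ref{thm:main} that the limit of $T_t$ is the operator $\one \otimes g$ from Lemma~\ref{lem:abel}. A closed invariant ideal in $L^\infty$ that contains a non-zero $\varphi \ge 0$ also contains $\lim_{t \to \infty} T_t'\varphi = \langle \varphi, g \rangle \one \gg 0$, and so it equals $L^\infty$.

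	``(iv) $\Rightarrow$ (vi)'' Let $\lambda > 0$ and let $0 \le \varphi \in L^\infty$ be non-zero. Then $v := M_\lambda'\varphi \ge 0$ is non-zero, since $M_\lambda$ has dense range, and $T_t'v \le e^{\lambda t}v$ by~\eqref{eq:subinvariant}. The ideal generated by $v$ is thus invariant, and by~(iv) it is dense. In particular it contains a function $\psi$ with $\norm{\psi - \one}_\infty \le 1/2$, which implies $v \gg 0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CanizoMischler}
J.~A. Ca\~nizo and S.~Mischler,
\emph{Harris-type results on geometric and subgeometric convergence to equilibrium for stochastic semigroups},
arXiv:2110.09650.

\bibitem{CloezGabriel}
B.~Cloez and P.~Gabriel,
\emph{On an irreducibility type condition for the ergodicity of nonconservative semigroups},
arXiv:1909.07363.

\bibitem{DownMeynTweedie}
D.~Down, S.~P. Meyn and R.~L. Tweedie,
\emph{Exponential and uniform ergodicity of Markov processes},
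Ann. Probab. \textbf{23} (1995), 1671--1691.

\bibitem{GerlachGlueckLB}
M.~Gerlach and J.~Gl\"uck,
\emph{Lower bounds and the asymptotic behaviour of positive operator semigroups},
Ergodic Theory Dynam. Systems \textbf{38} (2018), 3012--3041.

\bibitem{GerlachGlueck}
M.~Gerlach and J.~Gl\"uck,
\emph{Convergence of positive operator semigroups},
Trans. Amer. Math. Soc. \textbf{372} (2019), 6603--6627.

\bibitem{GlueckMartin}
J.~Gl\"uck and F.~G. Martin,
\emph{Uniform convergence of stochastic semigroups},
arXiv:2005.08372.

\bibitem{KendallMontana}
W.~S. Kendall and G.~Montana,
\emph{Small sets and Markov transition densities},
Stochastic Process. Appl. \textbf{99} (2002), 177--194.

\bibitem{MeynTweedie}
S.~P. Meyn and R.~L. Tweedie,
\emph{Markov Chains and Stochastic Stability},
Springer, London, 1993.

\bibitem{MeynTweedieII}
S.~P. Meyn and R.~L. Tweedie,
\emph{Stability of Markovian processes II: Continuous-time processes and sampled chains},
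Adv. Appl. Probab. \textbf{25} (1993), 487--517.

\bibitem{PichorRudnicki}
K.~Pich\'or and R.~Rudnicki,
\emph{Continuous Markov semigroups and stability of transport equations},
J. Math. Anal. Appl. \textbf{249} (2000), 668--685.

\bibitem{Schaefer}
H.~H. Schaefer,
\emph{Banach Lattices and Positive Operators},
Springer, Berlin, 1974.

\end{thebibliography}

\end{document}
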